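\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sff}{\mathbf{A}}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Submanifolds of small normal curvature]{Submanifolds of the ball with small normal curvature via four-point packings}
\author{Claude}
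\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed manifolds of dimension $n\ge 2$ immersed, with arbitrary codimension, in a Euclidean unit ball. By a theorem of Petrunin, such a manifold is a topological sphere or a projective plane if its normal curvatures are at most $\sqrt{4/3}$. We show that the weaker bound $\sqrt{25/18}$ still admits only topological spheres and manifolds like projective planes. For embedded submanifolds, we obtain the same conclusion whenever the reach exceeds $\sqrt{2/3}$, and this constant is sharp in every dimension. We also bound the reach in terms of the Lusternik--Schnirelmann category. It follows that, for every projective space, the Veronese embedding is the unique embedding of largest reach.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A striking theorem of Gromov \cite{Gromov} asserts that every closed manifold can be immersed in the closed unit ball $\B^N\subset\R^N$, for large $N$, with normal curvatures less than $\sqrt3$. On the other hand, no closed submanifold of $\B^N$ has all of its normal curvatures less than $1$. This raises the problem of deciding which manifolds appear as the curvature bound increases from $1$ to $\sqrt3$. The optimal bound is known in only a few cases. Petrunin \cite{PetruninTori} proved that it is $\sqrt{3n/(n+2)}$ for the $n$-torus, and Chodosh--Li \cite{ChodoshLi} that it is $\sqrt{3/2}$ for $S^{n-1}\times S^1$.

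The first threshold was found by Petrunin \cite{PetruninVeronese}. A closed submanifold of $\B^N$ with normal curvatures less than $\sqrt{4/3}$ is homeomorphic to a sphere, and the only other manifolds which attain this value are the four projective planes, in their Veronese embeddings. Recall that the Veronese embedding of $\mathbb FP^m$ into a unit sphere is
\begin{equation}\label{eq:Veronese}
[v]\mapsto \sqrt{\tfrac{m+1}{m}}\left(vv^\ast-\tfrac{1}{m+1}I\right),\qquad |v|=1,
\end{equation}
where $\mathbb F=\R$, $\C$ or $\mathbb H$, with an analogous embedding for the Cayley plane. Its geodesics are circles of radius $\sqrt{(m+1)/2m}$. A differentiable version of Petrunin's sphere theorem is given in \cite{ChodoshLi}. For submanifolds of the unit sphere, the value $\sqrt{4/3}$ corresponds to the bound $\frac13$ for the squared spherical normal curvatures, which appears in earlier work of Gauchman \cite{Gauchman}, Leung \cite{Leung} and Xu--Zhao \cite{XuZhao}.

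Our aim is to classify the manifolds which occur beyond this threshold. Borrowing a phrase of Eells--Kuiper \cite{EellsKuiper}, we say that a closed $n$-manifold is \emph{like a projective plane} if it is diffeomorphic to $\R P^2$, or if it is simply connected, $n\in\{4,8,16\}$, and its integral cohomology ring is $\Z[u]/(u^3)$ with $\deg u=\frac n2$. \textbf{Throughout, $M$ is a closed, connected, smooth manifold of dimension $n\ge 2$.}

\begin{theorem}\label{thm:curvature}
If $M$ admits a smooth immersion into $\B^N$ with normal curvatures at most $\sqrt{25/18}$, then $M$ is homeomorphic to $S^n$ or is like a projective plane.
\end{theorem}

So the threshold $\sqrt{4/3}$ is followed by a gap whose size depends on neither the dimension nor the codimension. When $n\notin\{2,4,8,16\}$, Theorem \ref{thm:curvature} is a sphere theorem. For submanifolds of the unit sphere, it raises the constant $\frac13$ to $\frac{7}{18}$.

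We obtain the optimal constant when the normal curvature is replaced by its global counterpart. The \emph{reach} of an embedded submanifold is the largest $\rho$ such that every point at distance less than $\rho$ from it has a unique nearest point on it. A submanifold of reach $\rho$ has normal curvatures at most $1/\rho$.

\begin{theorem}\label{thm:reach}
If $M\subset\B^N$ is smoothly embedded and $\reach(M)>\sqrt{2/3}$, then $M$ is homeomorphic to $S^n$ or is like a projective plane.
\end{theorem}

The constant in Theorem \ref{thm:reach} cannot be improved in any dimension. Indeed,
\begin{equation}\label{eq:example}
\mathcal M^n\doteqdot\left\{\left(\sqrt{\tfrac13}\,\mathrm e^{2i\theta},\sqrt{\tfrac23}\,\mathrm e^{i\theta}v\right)\in\C\times\C^n:\theta\in\R,\ v\in S^{n-1}\subset\R^n\right\}
\end{equation}
is an $S^{n-1}$-bundle over $S^1$ which lies in the unit sphere and has reach $\sqrt{2/3}$ (see Section \ref{ssec:sharpness}). The example also shows that Theorem \ref{thm:curvature} fails with $\sqrt{3/2}$ in place of $\sqrt{25/18}$. We do not know whether it holds for all bounds below $\sqrt{3/2}$.

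Petrunin \cite{PetruninVeronese} asked whether the Veronese embeddings of the higher dimensional projective spaces also minimize normal curvature. We answer the corresponding question for the reach. Denote by $\cat(M)$ the Lusternik--Schnirelmann category, normalized so that $\cat(S^n)=1$ and $\cat(\mathbb FP^m)=m$.

\begin{theorem}\label{thm:category}
If $M\subset\B^N$ is smoothly embedded and $\cat(M)=m$, then
\[
\reach(M)\le\sqrt{\frac{m+1}{2m}}\,.
\]
Equality holds if and only if, up to a linear isometry, $M$ is the unit $n$-sphere or the image of a Veronese embedding \eqref{eq:Veronese}.
\end{theorem}

The proofs rest on a comparison of intrinsic and extrinsic packings. If the normal curvatures are at most $\kappa$, then the injectivity radius is at least $\pi/\kappa$. We prove that a manifold with no four points whose mutual distances are at least the injectivity radius is a topological sphere or is like a projective plane (Proposition \ref{prop:topology}). The argument is a cup product computation with zero divisors, in the spirit of Farber's lower bound for topological complexity \cite{Farber}. Since four points in $\B^N$ cannot all be far from each other, Theorem \ref{thm:reach} follows. This extends Petrunin's argument \cite{PetruninVeronese}, which uses three points.

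For an immersion, points which are far apart in $M$ may be close in $\R^N$, and two further ingredients are needed. First, we construct a conformal metric which dominates the induced metric and has a definite positive lower curvature bound. By the theorem of Grove--Shiohama \cite{GroveShiohama}, this bounds the diameter unless $M$ is a topological sphere. Second, we slide the four points until at least four of their six distances equal $\pi/\kappa$, which is the distance at which chords are best controlled.

\section{Preliminaries}

We first collect the facts about curves and submanifolds that we need.

\subsection{Submanifolds}

Let $X:M\to\R^N$ be an immersion. We denote the induced metric by $g$, its distance function by $d$, the second fundamental form by $\sff$, and the tangential and normal projections by $\cdot^\top$ and $\cdot^\perp$. The \emph{normal curvatures} of $X$ are the numbers $|\sff(v,v)|$, where $v$ is a unit tangent vector. They are the curvatures in $\R^N$ of the geodesics of $M$.

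Suppose that the normal curvatures are at most $\kappa$. Given a tangent two-plane $\Pi$ with orthonormal basis $e_1,e_2$, set
\[
\mu\doteqdot\tfrac12\big(\sff(e_1,e_1)+\sff(e_2,e_2)\big),\quad \alpha\doteqdot\tfrac12\big(\sff(e_1,e_1)-\sff(e_2,e_2)\big),\quad \beta\doteqdot\sff(e_1,e_2).
\]
If $v=\cos\theta\, e_1+\sin\theta\, e_2$, then $\sff(v,v)=\mu+\cos2\theta\,\alpha+\sin2\theta\,\beta$. Averaging $|\sff(v,v)|^2$ over $\theta$ gives
\[
|\mu|^2+\tfrac12\big(|\alpha|^2+|\beta|^2\big)\le\kappa^2.
\]
By the Gauss equation, the sectional curvature of $\Pi$ is $K(\Pi)=|\mu|^2-|\alpha|^2-|\beta|^2$. Thus,
\begin{equation}\label{eq:sectional}
3|\mu|^2-2\kappa^2\le K(\Pi)\le\kappa^2.
\end{equation}

\subsection{Curves of bounded curvature}

The following is a case of the classical bow lemma of Schur and Schmidt.

\begin{lemma}\label{lem:bow}
If $\gamma:[0,\ell]\to\R^N$ is a smooth unit speed curve with $|\gamma''|\le\kappa$ and $0<\ell<2\pi/\kappa$, then
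\[
|\gamma(\ell)-\gamma(0)|\ge\frac2\kappa\sin\frac{\kappa\ell}{2}\,.
\]
Equality holds only if $\gamma$ is an arc of a circle of radius $1/\kappa$.
\end{lemma}
\begin{proof}
The angle between $\gamma'(s)$ and $\gamma'(\frac\ell2)$ is at most $\kappa|s-\frac\ell2|<\pi$. So
\[
|\gamma(\ell)-\gamma(0)|\ge\int_0^\ell\inner{\gamma'(s)}{\gamma'(\tfrac\ell2)}ds\ge\int_0^\ell\cos\big(\kappa(s-\tfrac\ell2)\big)\,ds=\frac2\kappa\sin\frac{\kappa\ell}2\,.
\]
If equality holds, then $\gamma'$ runs along a great circle with speed $\kappa$ on each half of $[0,\ell]$. The two great circles agree because $\gamma''$ is continuous.
\end{proof}

\begin{lemma}\label{lem:inj}
If the normal curvatures of $X:M\to\R^N$ are at most $\kappa$, then $\inj(M,g)\ge\pi/\kappa$.
\end{lemma}
\begin{proof}
By \eqref{eq:sectional}, the conjugate radius is at least $\pi/\kappa$. By Lemma \ref{lem:bow}, closed geodesics have length at least $2\pi/\kappa$. The claim follows from Klingenberg's lemma.
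\end{proof}

\subsection{Reach}

Federer \cite[Theorem 4.18]{Federer} showed that an embedded submanifold $M\subset\R^N$ has reach at least $\rho>0$ if and only if
\begin{equation}\label{eq:Federer}
\big|(x-y)^{\perp}\big|\le\frac{|x-y|^2}{2\rho}\quad\text{for all}\;\; x,y\in M,
\end{equation}
where the normal projection is taken at $y$. Letting $x\to y$ along a geodesic shows that the normal curvatures are then at most $1/\rho$. We include a proof of the following known comparison (cf. \cite{BLW}).

\begin{lemma}\label{lem:chord}
If $\reach(M)\ge\rho$ and $d(x,y)\ge\pi\rho$, then $|x-y|\ge2\rho$.
\end{lemma}
\begin{proof}
Fix $x$ and set $f(y)\doteqdot|x-y|$. By \eqref{eq:Federer}, we have $|\nabla f|^2\ge1-f^2/4\rho^2$ on $M\setminus\{x\}$. Suppose that $0<f(y)<2\rho$. Along the integral curve of $-\nabla f/|\nabla f|^2$ starting at $y$, the function $f$ decreases to zero at unit rate. So this curve tends to $x$, and
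\[
d(x,y)\le\int_0^{f(y)}\frac{dt}{\sqrt{1-t^2/4\rho^2}}<\pi\rho\,.\qedhere
\]
\end{proof}

\subsection{Points in the ball}

Any $k$ points $p_1,\dots,p_k\in\B^N$ satisfy
\begin{equation}\label{eq:packing}
\sum_{i<j}|p_i-p_j|^2=k\sum_{i}|p_i|^2-\Big|\sum_ip_i\Big|^2\le k^2.
\end{equation}
Equality holds if and only if they lie on the unit sphere and sum to zero.

\subsection{Three results from the literature}

Recall that $\cat(M)\le m$ means that $M$ is covered by $m+1$ open sets, each of which is contractible in $M$.

\begin{theorem}[Dranishnikov--Katz--Rudyak \cite{DKR}]\label{thm:DKR}
If $n\ge3$ and $\cat(M)\le2$, then $\pi_1(M)$ is a free group (possibly trivial).
\end{theorem}

\begin{theorem}[Grove--Shiohama \cite{GroveShiohama}]\label{thm:GS}
If $M$ has a metric with sectional curvatures at least $K_0>0$ and diameter greater than $\pi/(2\sqrt{K_0})$, then $M$ is homeomorphic to $S^n$.
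\end{theorem}

\begin{theorem}[Little \cite{Little}, Sakamoto \cite{Sakamoto}]\label{thm:planar}
If every geodesic of $M\subset\R^N$ is a circle, then, up to a similarity, $M$ is a round sphere or the image of a Veronese embedding.
\end{theorem}

\section{The key estimates}

In this section, we bound the intrinsic diameter of a submanifold of $\B^N$ which has small normal curvatures and is not a topological sphere.

\subsection{The radial estimate}

We first show that the position vector is almost normal at points near the boundary of the ball. Estimates of this kind go back to Petrunin \cite{PetruninTori}.

\begin{proposition}[Radial estimate (cf. \cite{PetruninTori})]\label{prop:radial}
If the normal curvatures of $X:M\to\B^N$ are at most $\kappa\in(1,2)$, then
\[
|X|\ge\frac2\kappa-1\quad\text{and}\quad|X^\perp|\ge1-\frac\kappa2\big(1-|X|^2\big).
\]
\end{proposition}
\begin{proof}
Set $q(R)\doteqdot R-\frac\kappa2R^2$. This function is concave, and $q(R)\ge q(1)$ precisely when $\frac2\kappa-1\le R\le 1$. The second claim reads $|X^\perp|-\frac\kappa2|X|^2\ge q(1)$.

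Consider a point at which $X^\top\ne0$. Let $\gamma:[0,\infty)\to\R^N$ be the image of the unit speed geodesic which leaves this point in the direction of $X^\top$, and set $\xi\doteqdot\gamma-\inner{\gamma}{\gamma'}\gamma'$. Then $\xi(0)=X^\perp$ and
\[
\frac{d}{ds}|\xi|^2=-2\inner{\gamma}{\gamma'}\inner{\xi}{\gamma''}.
\]
Let $[0,s_0)$ be the maximal interval on which $\inner{\gamma}{\gamma'}>0$. On this interval,
\[
\frac{d}{ds}\sqrt{|\xi|^2+\varepsilon}\le\kappa\inner{\gamma}{\gamma'}
\]
for every $\varepsilon>0$, so $|\xi|-\frac\kappa2|\gamma|^2$ is nonincreasing. As $s\to s_0$, the norm $|\gamma|$ increases to some $R\le1$. Whether or not $s_0$ is finite, there is therefore a sequence $s_j\to s_0$ along which $\inner{\gamma}{\gamma'}\to0$, and hence $|\xi|\to R$. At the initial point, we obtain
\[
q(|X|)>|X^\perp|-\tfrac\kappa2|X|^2\ge q(R)\ge\min\{q(|X|),q(1)\}.
\]
The minimum on the right must then be $q(1)$. So both claims hold wherever $X^\top\ne0$.

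In particular, $|X|$ is locally constant on the open set $\{|X|<\frac2\kappa-1\}$. If this set were nonempty, then, by connectedness, $|X|$ would be a constant $c<\frac2\kappa-1$. Differentiating $|\gamma|^2$ twice along a geodesic would give
\[
1=-\inner{\gamma}{\gamma''}\le\kappa c<2-\kappa<1.
\]
So the first claim holds everywhere. At points where $X^\top=0$, the second claim is the inequality $q(|X|)\ge q(1)$, which follows from the first.
\end{proof}

\subsection{The curvature estimate}

If $X$ takes values in the unit sphere, then $|\mu|\ge1$, and \eqref{eq:sectional} gives $K\ge3-2\kappa^2$. For immersions into the ball, we recover this bound after a radial conformal change (cf. \cite{ChodoshLi,PetruninTori}). It is important that the conformal factor is at least one.

\begin{proposition}[Curvature estimate]\label{prop:curvature}
If the normal curvatures of $X:M\to\B^N$ are at most $\kappa\doteqdot\sqrt{25/18}$, then the metric
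\[
\tilde g\doteqdot\mathrm e^{3(1-|X|^2)}g
\]
has sectional curvatures at least $3-2\kappa^2=\frac29$.
\end{proposition}
\begin{proof}
Set $\delta\doteqdot1-|X|^2$ and $\phi\doteqdot\frac32\delta$, so that $\tilde g=\mathrm e^{2\phi}g$,
\[
\nabla\phi=-3X^\top\quad\text{and}\quad\nabla^2\phi=-3\big(g+\inner{\sff}{X^\perp}\big).
\]
Let $\Pi$, $e_1$, $e_2$ and $\mu$ be as in \eqref{eq:sectional}. The formula for the sectional curvature of a conformal metric gives
\begin{align*}
\mathrm e^{3\delta}\tilde K(\Pi)={}&K(\Pi)-\sum_{i=1}^2\nabla^2\phi(e_i,e_i)+\sum_{i=1}^2(\nabla_{e_i}\phi)^2-|\nabla\phi|^2\\
\ge{}&3|\mu|^2-2\kappa^2+6+6\inner{\mu}{X^\perp}-9|X^\top|^2\\
\ge{}&6-2\kappa^2-3|X^\perp|^2-9|X^\top|^2\\
={}&6|X^\perp|^2+9\delta-3-2\kappa^2.
\end{align*}
By Proposition \ref{prop:radial}, $|X^\perp|^2\ge(1-\frac\kappa2\delta)^2\ge1-\kappa\delta$. Since $6\kappa=5\sqrt2$, we find that
\begin{equation}\label{eq:conformal}
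\mathrm e^{3\delta}\tilde K(\Pi)\ge\tfrac29+\big(9-5\sqrt2\big)\delta\ge\tfrac29+\tfrac53\delta.
\end{equation}
Proposition \ref{prop:radial} also gives $|X|\ge\frac{6\sqrt2}{5}-1>0.69$, so $0\le\delta\le\frac8{15}$. Since $\mathrm e^{8/5}<5$, convexity of the exponential gives $\mathrm e^{3\delta}\le1+\frac{15}2\delta$ on this interval. So the right hand side of \eqref{eq:conformal} is at least $\frac29\mathrm e^{3\delta}$.
\end{proof}

\subsection{The diameter estimate}

\begin{corollary}\label{cor:chords}
Suppose that the normal curvatures of $X:M\to\B^N$ are at most $\kappa\doteqdot\sqrt{25/18}$ and that $M$ is not homeomorphic to $S^n$. Then $\diam(M,g)\le\frac{5\pi}{4\kappa}$, and
\[
|X(x)-X(y)|^2\ge
\begin{cases}
\frac{72}{25}&\text{if}\;\; d(x,y)=\pi/\kappa,\smallskip\\
\frac{72}{25}\cdot\frac{2+\sqrt2}{4}&\text{if}\;\; d(x,y)\ge\pi/\kappa.
\end{cases}
\]
\end{corollary}
\begin{proof}
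Since $g\le\tilde g$, Proposition \ref{prop:curvature} and Theorem \ref{thm:GS} give
\[
\diam(M,g)\le\diam(M,\tilde g)\le\frac{3\pi}{2\sqrt2}=\frac{5\pi}{4\kappa}\,.
\]
So if $d(x,y)\ge\pi/\kappa$, then $\frac\kappa2d(x,y)\in[\frac\pi2,\frac{5\pi}8]$. Apply Lemma \ref{lem:bow} to a minimizing geodesic from $x$ to $y$, and note that $\frac4{\kappa^2}=\frac{72}{25}$ and $\sin^2\frac{5\pi}8=\frac{2+\sqrt2}4$.
\end{proof}

\section{Separated quadruples}

The results of this section are intrinsic. We fix a Riemannian metric on $M$ and a number $\iota$ with $0<\iota\le\inj(M)$.

\begin{definition}
A subset of $M$ is \emph{separated} if any two of its points are at distance at least $\iota$. Two points are \emph{in contact} if their distance is exactly $\iota$.
\end{definition}

\subsection{Category}

\begin{lemma}\label{lem:net}
Every separated set is contained in a separated set with at least $\cat(M)+1$ points.
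\end{lemma}
\begin{proof}
Enlarge the given set to a maximal separated set, which is finite by compactness. By maximality, the open balls of radius $\iota$ about its points cover $M$. These balls are contractible since $\iota\le\inj(M)$.
\end{proof}

\subsection{Cohomology}

The category alone does not distinguish a projective plane from, for instance, a product of two spheres. The next lemma does.

\begin{lemma}\label{lem:Betti}
Let $\Bbbk$ be a field over which $M$ is orientable. If $M$ contains no separated set of four points, then
\[
\sum_{0<k<n}\dim H^k(M;\Bbbk)\le1.
\]
\end{lemma}
\begin{proof}
Suppose not. By Poincar\'e duality, there are homogeneous classes $u_1,u_2,v_1,v_2$, all of degree strictly between $0$ and $n$, such that
\begin{equation}\label{eq:dual}
\inner{u_iv_j}{[M]}=\delta_{ij}.
\end{equation}
Here a class of degree other than $n$ evaluates to zero on $[M]$.

Fix $p\in M$ and consider the following open subsets of $M^3=\{(x_1,x_2,x_3)\}$:
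\[
P_i\doteqdot\{d(x_i,p)<\iota\}\quad\text{and}\quad Q_{ij}\doteqdot\{d(x_i,x_j)<\iota\}.
\]
By hypothesis, the six sets $P_1,P_2,P_3,Q_{12},Q_{23},Q_{31}$ cover $M^3$.

Given a class $a$ of positive degree on $M$, denote by $a^{(i)}$ its pullback by the $i$-th projection $M^3\to M$. This projection maps $P_i$ into a contractible ball, so $a^{(i)}$ restricts to zero on $P_i$. On $Q_{ij}$, the $i$-th and $j$-th projections are homotopic, by moving along the unique minimizing geodesic from $x_i$ to $x_j$. So $a^{(i)}-a^{(j)}$ restricts to zero on $Q_{ij}$. Consequently, each factor of
\[
\Xi\doteqdot u_1^{(1)}\,u_1^{(2)}\,u_2^{(3)}\,\big(v_1^{(1)}-v_1^{(2)}\big)\big(v_1^{(2)}-v_1^{(3)}\big)\big(v_2^{(3)}-v_2^{(1)}\big)
\]
lifts to the cohomology of $M^3$ relative to the corresponding member of the cover. The product lifts to $H^\ast(M^3,M^3;\Bbbk)=0$, so $\Xi=0$.

On the other hand, expand $\Xi$ into eight terms and evaluate on $[M]\times[M]\times[M]$. Since $u_1$ and $u_2$ have degree less than $n$, a term can contribute only if each of the three copies of $M$ receives one of the three $v$-factors. There are two such terms. They are obtained by taking the first summand in all three brackets, or the second summand in all three. By \eqref{eq:dual}, their contributions are, respectively,
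\[
\pm\inner{u_1v_1}{[M]}\inner{u_1v_1}{[M]}\inner{u_2v_2}{[M]}=\pm1
\]
and
\[
\pm\inner{u_1v_2}{[M]}\inner{u_1v_1}{[M]}\inner{u_2v_1}{[M]}=0.
\]
So $\Xi\ne0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:topology}
If $M$ contains no separated set of four points, then $M$ is homeomorphic to $S^n$ or is like a projective plane.
\end{proposition}
\begin{proof}
First apply Lemma \ref{lem:Betti} with $\Bbbk=\Z/2$. If $n=2$, then $M$ is $S^2$ or $\R P^2$, so assume that $n\ge3$. The groups $H^1(M;\Z/2)$ and $H^{n-1}(M;\Z/2)$ have the same dimension and lie in different degrees, so both vanish. In particular, $M$ is orientable, and Lemma \ref{lem:Betti} applies to every field.

Since $M$ is orientable, $H_{n-1}(M;\Z)$ is torsion free. An element of prime order $p$ in $H_k(M;\Z)$, $1\le k\le n-2$, would give nonzero classes in both $H^k(M;\Z/p)$ and $H^{k+1}(M;\Z/p)$, contrary to Lemma \ref{lem:Betti}. So the integral homology is free. By Lemma \ref{lem:Betti} and duality, it vanishes in degrees $0<k<n$, except possibly for a single copy of $\Z$ in degree $\frac n2$. In particular, $H_1(M;\Z)=0$.

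By Lemma \ref{lem:net}, $\cat(M)\le2$. So $\pi_1(M)$ is free by Theorem \ref{thm:DKR}. Since its abelianization vanishes, $M$ is simply connected.

If there is no homology in degrees $0<k<n$, then $M$ is a homotopy sphere. It is therefore homeomorphic to $S^n$ by the Poincar\'e conjecture, proved by Smale, Freedman and Perelman. Otherwise, the square of a generator of $H^{n/2}(M;\Z)$ generates $H^n(M;\Z)$, by duality. Then $M$ is homotopy equivalent to a complex $S^{n/2}\cup e^n$ whose attaching map has Hopf invariant $\pm1$. By Adams' theorem \cite{Adams}, this requires $\frac n2\in\{2,4,8\}$.
\end{proof}

\subsection{Creating contacts}

\begin{proposition}\label{prop:contacts}
If $M$ contains a separated set of four points, then it contains one in which at least four of the six pairs are in contact.
\end{proposition}
\begin{proof}
Since $\iota\le\inj(M)$, the set $S(x)\doteqdot\{d(x,\cdot)=\iota\}$ is the image under $\exp_x$ of the sphere of radius $\iota$. As $n\ge2$, it is path connected. The set $\{d(x,\cdot)\ge\iota\}$ is then also path connected, because each of its points is joined to $S(x)$ within it by part of a minimizing geodesic to $x$.

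Call a separated quadruple \emph{optimal} if it has the largest possible number of contacts. Every optimal quadruple has the following two properties.
\begin{enumerate}
\item[(a)] Every point is in contact with some other point.
\item[(b)] If $w$ is in contact only with $x$, then $x$ is in contact only with $w$.
\end{enumerate}
If (a) fails, move the offending point along a path towards another of the four points, and stop when it first makes a contact. If (b) fails, then $x$ is in contact with some $y\ne w$. Move $w$ along a path in $S(x)$ towards $y$, and stop when it first makes a contact with a point other than $x$. In both cases the quadruple remains separated and the number of contacts increases, which is impossible.

Suppose that an optimal quadruple has at most three contacts. Then some point $w$ has at most one contact. By (a) and (b), there are exactly two contacts, between disjoint pairs $\{w,z\}$ and $\{x,y\}$. Move $w$ along a path in $\{d(z,\cdot)\ge\iota\}$ towards $x$, and stop when it is first in contact with $x$ or $y$. The new quadruple is separated and has at least two contacts, so it is optimal and has exactly two. Neither of them involves $z$, which contradicts (a).
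\end{proof}

\section{Proofs of the theorems}

\subsection{Immersions with small normal curvature}

\begin{proof}[Proof of Theorem \ref{thm:curvature}]
Let $X:M\to\B^N$ be the immersion, and set $\kappa\doteqdot\sqrt{25/18}$ and $\iota\doteqdot\pi/\kappa$. By Lemma \ref{lem:inj}, $\iota\le\inj(M,g)$.

Suppose that $M$ is neither homeomorphic to $S^n$ nor like a projective plane. By Propositions \ref{prop:topology} and \ref{prop:contacts}, there is a separated set $\{x_1,\dots,x_4\}$ with at least four contacts. Corollary \ref{cor:chords} then gives
\[
\sum_{i<j}|X(x_i)-X(x_j)|^2\ge\frac{72}{25}\left(4+2\cdot\frac{2+\sqrt2}{4}\right)=\frac{360+36\sqrt2}{25}>16.
\]
This contradicts \eqref{eq:packing}.
\end{proof}

\subsection{Embeddings with large reach}

Set $\rho\doteqdot\reach(M)$ and $\iota\doteqdot\pi\rho$. By Lemma \ref{lem:inj}, $\iota\le\inj(M)$. By Lemma \ref{lem:chord}, the points of a separated set are at Euclidean distance at least $2\rho$ from one another. So, by \eqref{eq:packing}, a separated set $\{x_1,\dots,x_k\}$ satisfies
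\begin{equation}\label{eq:k points}
2k(k-1)\rho^2\le\sum_{i<j}|x_i-x_j|^2\le k^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:reach}]
If $\rho^2>\frac23$, then \eqref{eq:k points} rules out $k=4$. The claim follows from Proposition \ref{prop:topology}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:category}]
By Lemma \ref{lem:net}, we may take $k=m+1$ in \eqref{eq:k points}. This gives $\rho^2\le\frac{m+1}{2m}$.

Suppose that equality holds. As in \cite{PetruninVeronese}, we show that the geodesics are circles. A geodesic segment of length $\pi\rho$ is minimizing, so its endpoints form a separated set. By Lemma \ref{lem:net}, they belong to a separated set of exactly $m+1$ points, and both inequalities in \eqref{eq:k points} are equalities for this set. So its points lie on the unit sphere, sum to zero, and have mutual Euclidean distances exactly $2\rho$. By Lemma \ref{lem:bow}, the segment is an arc of a circle of radius $\rho$.

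Since the segment was arbitrary, every geodesic is a circle. Moreover, $M$ lies in the unit sphere and the origin lies in its affine hull. By Theorem \ref{thm:planar}, $M$ is a round sphere or a Veronese submanifold. The unique sphere in its affine hull which contains it has radius one and is centred at the origin, so $M$ has the stated normalization.

Conversely, let $M$ be the unit sphere (with $m=1$) or the image of \eqref{eq:Veronese}. Any two points $x,y\in M$ lie on a geodesic, which is a circle of radius $\rho_m\doteqdot\sqrt{(m+1)/2m}$. The distance from $x$ to the tangent line of this circle at $y$ is $|x-y|^2/2\rho_m$. So \eqref{eq:Federer} holds with $\rho_m$, and the reach is $\rho_m$.
\end{proof}

\subsection{Sharpness}\label{ssec:sharpness}

It remains to compute the reach of the submanifold $\mathcal M^n$ in \eqref{eq:example}. Its parametrization induces the metric $2\,d\theta^2+\frac23g_{S^{n-1}}$ on $S^1\times S^{n-1}$, and identifies $(\theta,v)$ only with $(\theta+\pi,-v)$. So $\mathcal M^n$ is an embedded $S^{n-1}$-bundle over the circle. In particular, its fundamental group is infinite.

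Fix a point $x\in\mathcal M^n$ with parameters $(\theta_0,v_0)$, and let $y$ have parameters $(\theta,v)$. Set $a\doteqdot\cos(\theta-\theta_0)$ and $b\doteqdot\inner{v}{v_0}$. The function $t(y)\doteqdot\inner{x}{y}$ satisfies
\[
t=\tfrac23a(a+b)-\tfrac13\quad\text{and}\quad|\nabla t|^2=\tfrac29\big((1-a^2)(2a+b)^2+3a^2(1-b^2)\big).
\]
Since $|x-y|^2=2(1-t)$ and $(x-y)^\top=\nabla t$, expanding gives
\[
\tfrac38|x-y|^4-\big|(x-y)^\perp\big|^2=\tfrac32(1-t)^2-2(1-t)+|\nabla t|^2=\tfrac29(1-a^2)(a-b)^2\ge0.
\]
This is \eqref{eq:Federer} with $\rho^2=\frac23$, so $\reach(\mathcal M^n)\ge\sqrt{2/3}$. By Theorem \ref{thm:reach}, equality holds.

\end{document}
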